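\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,algorithm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Bwd}{\mathsf{Bwd}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\id}{\mathit{id}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Extract}{\textsc{Extract}}
\newcommand{\Elect}{\textsc{Elect}}
\newcommand{\Hash}{\textsc{Hash}}
\newcommand{\Isolate}{\textsc{Isolate}}
\newcommand{\Filter}{\textsc{Filter}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Det}{\textsc{DetFind}}
\newcommand{\Lin}{\textsc{LinFind}}

\begin{document}

\title{Qualitative Analysis of Markov Decision Processes with\\
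B\"uchi Objectives in a Linear Number of Symbolic Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two problems on a symbolically represented Markov decision process
with $n$ states and $m$ edges: computing the almost-sure winning set of a
B\"uchi objective, and computing the maximal end-components. Chatterjee,
Henzinger, Joglekar and Shah solved the first in $O(n\sqrt m)$ symbolic steps.
The best bound known for general instances of either problem is
$\widetilde O(n^{1.5})$ steps with $\widetilde O(\sqrt n)$ stored sets, and the
known lower bound is $\Omega(n)$. We give two algorithms, each of which solves
both problems. The first is deterministic and takes $O(n\log n)$ symbolic steps.
The second is randomized, never errs, and takes $O(n)$ symbolic steps in
expectation on every input, which is optimal. Both store $O(\log n)$ sets of
states, and all set operations are included in the count.
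\end{abstract}

\section{Introduction}

\noindent{\bf Markov decision processes.}
A Markov decision process (MDP) is a transition system in which a controller
chooses the successor at some states and chance chooses it at the others. MDPs
describe randomized protocols and controlled stochastic systems. Their
specifications are usually $\omega$-regular, and the basic liveness
specification is the B\"uchi objective, which asks for infinitely many visits to
a target set.

\smallskip\noindent{\bf Qualitative analysis.}
The qualitative problem is to find the states at which the controller can meet
the objective with probability~1. It is closely tied to the decomposition of
the MDP into maximal end-components (MECs), and algorithms for general
$\omega$-regular objectives are built on these two problems~\cite{CY95,dA97}.
State spaces in verification are often too large to list, so the algorithms are
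\emph{symbolic}: they handle sets of states and see the edges only through the
predecessor and successor operators. Their cost is the number of operations on
sets, together with the number of sets held at one time.

\smallskip\noindent{\bf Previous results.}
The classical algorithms take $O(n^2)$ symbolic steps. Chatterjee, Henzinger,
Joglekar and Shah~\cite{CHJS} obtained $O(n\sqrt m)$ steps for B\"uchi
objectives, and the same bound was later shown for MECs~\cite{CHLOT}.
Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS21} removed the
dependence on $m$. For $0<\varepsilon\le 1/2$ they solve both problems with
$\widetilde O(n^{2-\varepsilon})$ steps and $\widetilde O(n^{\varepsilon})$
sets, using also operations on sets of edges. To our knowledge this is the best
bound so far; the more recent MEC algorithm of~\cite{BS25} is fast in
experiments but has an $O(n^2)$ bound. In the other direction, $\Omega(n)$ steps
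are necessary, even with randomization~\cite{CDHL}.

For graphs the picture is complete: strongly connected components (scc's) can
be computed in $O(n)$ steps~\cite{GPP} with $O(\log n)$ sets~\cite{Chain}. The
difficulty with MDPs is that states are deleted as the computation proceeds, and
each deletion can create new bottom scc's. For explicitly given MDPs this can be
handled in $O(n^2)$ time~\cite{CH14} or $\widetilde O(m)$ expected
time~\cite{CDHS19}, but those algorithms work on individual edges.

\smallskip\noindent{\bf Our contribution.}
The following results hold for B\"uchi objectives and for MEC decomposition
(see Table~\ref{tab}).
\begin{enumerate}
\item We give a short deterministic algorithm with $O(n\log n)$ symbolic steps
and $O(\log n)$ sets (Theorem~\ref{thm:det}). It improves the step bound
of~\cite{CDHS21} by a polynomial factor while using logarithmic space.
\item We give a randomized algorithm that is always correct, takes $O(n)$
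symbolic steps in expectation, and stores $O(\log n)$ sets
(Theorem~\ref{thm:main}). Hence the randomized symbolic complexity of both
problems is $\Theta(n)$, as it is for graphs.
\end{enumerate}
Neither algorithm uses sets of edges or a cardinality operation. We do not
obtain $O(n)$ deterministically: there a factor $\log n$ remains between the
upper and lower bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Symbolic steps & Stored sets\\
\hline
Classical & $O(n^2)$ & $O(\log n)$\\
\cite{CHJS} (B\"uchi), \cite{CHLOT} (MECs) & $O(n\sqrt m)$ & $O(\sqrt m)$\\
\cite{CDHS21} with $\varepsilon=1/2$ & $\widetilde O(n^{1.5})$ & $\widetilde O(\sqrt n)$\\
Theorem~\ref{thm:det} (deterministic) & $O(n\log n)$ & $O(\log n)$\\
Theorem~\ref{thm:main} (randomized, zero error) & $O(n)$ expected & $O(\log n)$\\
\hline
Lower bound~\cite{CDHL} & $\Omega(n)$ & any number\\
\hline
\end{tabular}
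\caption{Bounds for almost-sure B\"uchi objectives and MEC decomposition.}
\label{tab}
\end{table}

\smallskip\noindent{\bf Techniques and their sources.}
The outer loop, which repeatedly removes bottom scc's, is the win-lose algorithm
of~\cite{CHJS}. That paper, following~\cite{CJH03}, also keeps track of the
states that have lost an edge. Looking for small bottom scc's first, among
states of small out-degree, is an idea from~\cite{CH14}. Our new step is to find
a bottom scc of size $k$ at a cost close to $k$, however many places there are
to look. We elect a \emph{leader} in the small bottom scc's and examine all
leaders with a constant number of shared searches. The deterministic election is
a directed form of the ruling-set algorithm of~\cite{AGLP}. To remove its
logarithmic factor, we encode $\log k$ bits in the starting time of a search, so
that one search of depth $O(k)$ transmits all of them. Searches with random
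starting times appear in~\cite{MPX}, and communication by waves of single bits
appears in the beeping model~\cite{GH13}. We also use isolation by
hashing~\cite{VV86}, small-bias sample spaces~\cite{NN93}, and counters with an
oblivious carry schedule~\cite{PF79,Vit85}. We prove the versions that we need.

\section{Definitions}\label{sec:def}

\noindent{\bf MDPs and objectives.}
An MDP has a finite directed graph $G=(S,E)$ and a partition of $S$ into
player-1 states $S_1$ and random states $S_P$. Every state has a successor, and
self-loops are allowed. A random state carries a distribution whose support is
its set of successors. A strategy of player~1 maps each history that ends in
$S_1$ to a distribution on the successors of the last state. For $T\subseteq S$,
the \emph{almost-sure winning set} $\Win(T)$ consists of the states from which
some strategy visits $T$ infinitely often with probability~1. A player-1 state is
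in $\Win(T)$ iff some successor is, and a random state is in $\Win(T)$ iff all
its successors are. We write $n=|S|\ge2$ and $\ell=\lceil\log_2 n\rceil$.

\smallskip\noindent{\bf End-components and bottom scc's.}
A nonempty set $C$ is an \emph{end-component} if $G[C]$ is strongly connected,
every state of $C$ has a successor in $C$, and no random state of $C$ has a
successor outside $C$. The inclusion-maximal ones are the \emph{MECs}; they are
pairwise disjoint. For $V\subseteq S$, a \emph{bottom scc} of $G[V]$ is a
nonempty set $C\subseteq V$ such that $G[C]$ is strongly connected and no edge
leads from $C$ to $V\setminus C$. Its diameter $\diam(C)$ is at most $|C|-1$.

\smallskip\noindent{\bf Symbolic steps.}
The input sets are $S$, $S_P$ and $T$. A \emph{symbolic step} is a union,
intersection, difference or emptiness test of sets of states, or one of the
following operations: $\Pre(X)$, the states with an edge into $X$; $\Post(X)$,
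the states with an edge from $X$; and $\Pick(X)$, an arbitrary one-element subset
of $X\neq\emptyset$. As usual, computation that involves no sets is not counted.
Our algorithms need only polylogarithmically many bits of ordinary memory. MECs
are output one at a time and need not be kept.

\smallskip\noindent{\bf Bounded searches.}
Our algorithms maintain a set $V$ of remaining states. Distances $d(u,v)$ and
bottom scc's always refer to the current graph $G[V]$. For $X\subseteq V$ let
\[
\Fwd(X,r)=\{v\in V: d(X,v)\le r\},\qquad \Bwd(X,r)=\{v\in V: d(v,X)\le r\}.
\]
Breadth-first search computes each of these with $O(r+1)$ steps and $O(1)$ sets.

\smallskip\noindent{\bf Numbers stored as sets.}
A function $f:S\to\{0,\dots,2^w-1\}$ is stored as $w$ sets, the $j$-th of which
holds the states $v$ for which bit $j$ of $f(v)$ is~1. Two such functions can be
subtracted or compared, at all states at once, in $O(w)$ steps.

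\begin{lemma}\label{lem:bits}
\begin{enumerate}
\item Suppose that sets $X_0\subseteq X_1\subseteq\dots\subseteq X_t$, $t\ge1$,
are produced in this order. The function $f(v)=\min\{p: v\in X_p\}$ on $X_t$ can
be computed with $O(t)$ further steps and $O(\log (t+1))$ sets.
\item If $f$ is stored as $w\ge1$ sets, then
$f^{-1}(0),\dots,f^{-1}(2^w-1)$ can be produced in this order with $O(2^w)$ steps
and $O(w)$ sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start with empty sets $F_j$. For $p=1,\dots,t$ and each $j$ with $2^j\mid p$,
replace $F_j$ by its symmetric difference with $S\setminus X_{p-1}$. The
membership of $v\in X_t$ in $F_j$ changes $\lfloor f(v)/2^j\rfloor$ times, so
$F_j$ gives bit $j$ of $f$. There are at most $2t$ replacements.
(2) Traverse the binary tree of bit prefixes depth first, most significant bit
first. The set at a node is obtained from the set at its parent in one step.
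\end{proof}

Both algorithms begin by picking all states one by one and applying
Lemma~\ref{lem:bits}(1). In $O(n)$ steps this gives an injective function
$\id:S\to\{0,\dots,n-1\}$, stored as sets $B_0,\dots,B_{\ell-1}$.

\section{B\"uchi Objectives and MECs via Bottom SCCs}\label{sec:peel}

In this section we reduce both problems to one task on graphs. The reductions
are those of the win-lose algorithm~\cite{CHJS} and of the bottom-up MEC
algorithm~\cite{CH14}. We give proofs because our analysis needs an additional
property of the deleted sets.

\smallskip\noindent{\bf Peeling.}
A \emph{peeling} of $G$ starts with $V=S$ and runs in \emph{phases} until
$V=\emptyset$. A phase has two parts.
\begin{enumerate}
\item A procedure called the \emph{finder} reports one or more distinct bottom
scc's of $G[V]$.
\item A set $D\subseteq V$ is deleted from $V$. It contains the reported scc's
and is disjoint from every other bottom scc of $G[V]$.
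\end{enumerate}
The finder is told $D$. The choice of $D$ may depend on the whole past, including
earlier random choices of the finder.

\begin{lemma}\label{lem:reduce}
The set $\Win(T)$, and likewise the MEC decomposition, can be computed by one
peeling, with $O(n)$ steps and $O(1)$ sets in addition to those of the finder. In
the second case the reported scc's are exactly the MECs.
\end{lemma}
\begin{proof}
\emph{B\"uchi objectives.} We maintain a partition $S=V\cup W_1\cup W_2$,
initially with $W_1=W_2=\emptyset$, such that between phases:
\begin{itemize}
\item[(a)] $W_1\subseteq\Win(T)$ and $W_2\cap\Win(T)=\emptyset$;
\item[(b)] no player-1 state of $V$ has an edge to $W_1$, and no random state of
$V$ has an edge to $W_2$;
\item[(c)] every state of $V$ has a successor in $V$.
\end{itemize}
A reported scc $C$ is added to $W_1$ if it meets $T\cup\Pre(W_1)$, and to $W_2$
otherwise. In the first case, let player~1 choose uniformly among the successors
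in $C$. By (b), the play can leave $C$ only to $W_1$. If $C$ has an edge to $W_1$,
it starts at a random state, and $W_1$ is reached almost surely. If not, every
state of $C$ is visited infinitely often almost surely, and one of them is in
$T$. In the second case, under any strategy the play either stays in $C$ almost
surely, and so avoids $T$, or enters $W_2$ with positive probability. So (a) is
preserved.

We then apply the following rules to the unassigned states until none applies. A
player-1 state joins $W_1$ if some successor is in $W_1$, and joins $W_2$ if all
successors are in $W_2$. A random state joins $W_2$ if some successor is in
$W_2$, and joins $W_1$ if all successors are in $W_1$. The rules preserve (a), and
when they stop (b) and (c) hold. Let $D$ be the set of states assigned in the
phase.

Let $C'$ be an unreported bottom scc, and suppose that no state of $C'$ has been
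assigned yet. By (c), each $v\in C'$ has a successor in $C'$, so neither ``all
successors'' rule applies to $v$. The successors of $v$ outside $C'$ were assigned
before the phase, so by (b) neither ``some successor'' rule applies. Thus
$D\cap C'=\emptyset$. At the end $V=\emptyset$, and (a) gives $W_1=\Win(T)$.

\smallskip
\emph{MECs.} We maintain that every state of $V$ has a successor in $V$, that no
random state of $V$ has an edge leaving $V$, and that every MEC not yet reported
lies in $V$. A bottom scc $C$ is then an end-component. The MEC containing $C$
has not been reported earlier, so it lies in $V$. Since it is strongly connected
and no edge leaves $C$ within $V$, it equals $C$.

Let $D$ be the least subset of $V$ that contains the reported scc's, each random
state of $V$ with a successor in $D$, and each player-1 state of $V$ whose
successors in $V$ all lie in $D$. An end-component in $V$ that avoids the reported
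scc's also avoids $D$, since none of its states can be the first to be added.
This applies to every unreported MEC, and hence to every other bottom scc. The
invariant follows for $V\setminus D$.

\smallskip
In both cases, applying the rules once to all states takes $O(1)$ steps, and every
application but the last adds a state to $D$. So a phase takes $O(|D|)$ steps
outside the finder, and the sets $D$ are disjoint.
\end{proof}

\section{A Deterministic Algorithm with $O(n\log n)$ Symbolic Steps}\label{sec:det}

We first show how to examine many starting states with three searches, provided
that they are far apart. We then show how to choose such states.

\subsection{Extracting bottom scc's from separated leaders}

Let $k\ge1$. A set $R\subseteq V$, whose elements we call \emph{leaders}, is
\emph{$k$-separated} if $d(u,u')>2k+1$ for all distinct $u,u'\in R$. For any
$R\subseteq V$ define
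\[
\Extract(R,k)=R\setminus
\Bwd\Big(V\setminus\big(\Fwd(R,k)\cap\Bwd(R,k)\big),\;k+1\Big).
\]
This set is computed with $O(k)$ steps and $O(1)$ sets.

\begin{lemma}\label{lem:extract}
\begin{enumerate}
\item If $u\in R$ lies in a bottom scc of diameter at most $k$, then
$u\in\Extract(R,k)$.
\item If $R$ is $k$-separated and $u\in\Extract(R,k)$, then $\Fwd(\{u\},k)$ is a
bottom scc and is contained in $\Bwd(\{u\},k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every state reachable from $u$ lies in its scc, and hence in
$\Fwd(R,k)\cap\Bwd(R,k)$.

(2) Let $d(u,v)\le k+1$. By the definition of $\Extract$ there are $u',u''\in R$
with $d(v,u')\le k$ and $d(u'',v)\le k$. Then $d(u,u')\le2k+1$, so $u'=u$.
Consequently $d(u'',u)\le2k$, so $u''=u$. Thus $d(u,v)\le k$ and $d(v,u)\le k$.
It follows that $\Fwd(\{u\},k+1)=\Fwd(\{u\},k)$. So no edge of $G[V]$ leaves this
set, and each of its states reaches $u$ within $k$ edges.
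\end{proof}

\subsection{Electing leaders}

The procedure $\Elect(k)$ starts with $R=V$ and goes through the bits of the
identifiers. For each bit it discards the leaders that are close to a leader with
the opposite bit, one value of the bit at a time. The finder \Det\ doubles $k$
until a bottom scc is extracted. Both are given in Algorithm~\ref{alg:det}.

\begin{algorithm}[ht]
\caption{\Det}\label{alg:det}
\begin{tabbing}
aa\=aaa\=aaa\=aaa\=\kill
{\bf One phase}\\
\>1. {\bf for} $k=1,2,4,\dots$ {\bf do} $Q:=\Extract(\Elect(k),k)$ {\bf until} $Q\ne\emptyset$\\
\>2. {\bf for each} $u\in Q$, search forward from $u$ to a fixpoint and report the result\\[1ex]
{\bf Procedure} $\Elect(k)$\\
\>1. $R:=V$\\
\>2. {\bf for} $j=0,\dots,\ell-1$ {\bf do}\\
\>\>2.1. $R:=R\setminus\big(\Bwd(R\setminus B_j,\,2k+1)\cap B_j\big)$\\
\>\>2.2. $R:=R\setminus\big(\Bwd(R\cap B_j,\,2k+1)\setminus B_j\big)$\\
\>3. {\bf return} $R$
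\end{tabbing}
\end{algorithm}

\noindent{\bf Correctness and symbolic steps analysis.}

\begin{lemma}\label{lem:elect}
$\Elect(k)$ takes $O(k\log n)$ steps and returns a $k$-separated set that meets
every bottom scc.
\end{lemma}
\begin{proof}
The step count is immediate. Suppose that distinct states $u,u'$ with
$d(u,u')\le2k+1$ are both returned, and let their identifiers differ in bit $j$.
Both are in $R$ throughout. If $u\in B_j$, then line~2.1 removes $u$ in iteration
$j$, and otherwise line~2.2 does. This is a contradiction.

Each of the two lines removes a leader only if it has a path to a leader that the
same line keeps. If the first leader lies in a bottom scc, so does the second, in
the same one. Hence no bottom scc loses its last leader.
\end{proof}

\begin{lemma}\label{lem:det}
\Det\ is a finder. A phase that reports the family $\mathcal C$ takes
$O\big(\log n\cdot\sum_{C\in\mathcal C}(\diam(C)+1)\big)$ steps.
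\end{lemma}
\begin{proof}
Let $d_0$ be the least diameter of a bottom scc. By Lemmas~\ref{lem:elect}
and~\ref{lem:extract}(1), $Q\neq\emptyset$ as soon as $k\ge d_0$. So line~1 stops
with $k\le2d_0+1$ and takes $O((d_0+1)\log n)$ steps. By
Lemma~\ref{lem:extract}(2), each $u\in Q$ yields a bottom scc $C=\Fwd(\{u\},k)$,
and by separation these are distinct. Finding $C$ takes $O(\diam(C)+1)$ steps, and
$\diam(C)\ge d_0$.
\end{proof}

The reported scc's are disjoint, so Lemmas~\ref{lem:reduce} and~\ref{lem:det}
give our first result.

\begin{theorem}\label{thm:det}
The almost-sure winning set of a B\"uchi objective, and the MEC decomposition, of
an MDP with $n$ states can be computed deterministically with $O(n\log n)$
symbolic steps and $O(\log n)$ sets. For the MEC decomposition the number of steps
is $O\big(n+\log n\cdot\sum_C(\diam(C)+1)\big)$, where $C$ ranges over the MECs.
\end{theorem}

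\begin{remark}
Besides the sets $B_j$, the algorithm stores $O(1)$ sets. If states are given as
strings of $b$ bits, these bits can serve as the identifiers, and the bound
becomes $O(nb)$.
\end{remark}

\section{A Randomized Algorithm with $O(n)$ Symbolic Steps}\label{sec:lin}

To reach a linear bound we must find a bottom scc $C$ in $O(|C|)$ steps, even when
$|C|$ is constant. We replace \Elect\ by two procedures, each costing $O(k)$ at
scale $k$. The first gives $C$ exactly one leader with constant probability. The
second detects, with error probability $O(1/k)$, that a state is close to two
leaders. This error is small enough because each state will be tested only $O(k)$
times at scale $k$.

\subsection{Hash functions and out-degrees}

We use two tools, whose proofs are in the appendix. The first supplies fresh
randomness at a cost that does not depend on $n$.

\begin{lemma}\label{lem:hash}
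After a preprocessing with $O(\log^2n)$ steps and $O(\log n)$ sets, a procedure
$\Hash(w)$, for $w\ge1$, produces a random function
$g:S\to\{0,\dots,2^w-1\}$ with $O(w^2)$ steps and $O(w)$ sets. Different calls are
independent, each $g(u)$ is uniform, and for $u\neq v$,
\[
\Pr[g(u)=g(v)]\le2\cdot2^{-w},\qquad \Pr[g(u)=g(v)=0]\le2\cdot4^{-w}.
\]
\end{lemma}

The second tool keeps track of small out-degrees. Let $\deg(v)$ be the number of
successors of $v$ in the current set $V$, and put $h=2\ell$.

\begin{lemma}\label{lem:count}
With $O(n)$ steps in total and $O(\log n)$ sets, one can maintain under any
sequence of deletions from $V$ a structure that, for $0\le j\le h$, returns in
$O(1)$ steps a set $\Low_j$ with
\[
\{v:\deg(v)<2^j\}\subseteq\Low_j\subseteq\{v:\deg(v)<3\cdot2^j\}.
\]
\end{lemma}

\subsection{Searching at one scale}\label{sec:scale}

Throughout this subsection $V$ is fixed, $0\le i<h$, and $k=2^i$. All procedures
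use $O(\log n)$ sets.

\smallskip\noindent{\bf Isolating a leader.}
The procedure $\Isolate(i)$ starts with $R:=\emptyset$ and $X:=V$. For
$r=i,i-1,\dots,0$ it draws $g_r:=\Hash(r+2)$ and sets
\[
P:=X\cap g_r^{-1}(0),\qquad R:=R\cup P,\qquad X:=X\setminus\Bwd(P,2^r).
\]
It returns $R$.

\begin{lemma}\label{lem:isolate}
$\Isolate(i)$ takes $O(k)$ steps. For each bottom scc $C$ with $|C|\le k$, its
output satisfies $|R\cap C|=1$ with probability at least $1/16$.
\end{lemma}
\begin{proof}
The cost is $\sum_{r\le i}O(2^r+(r+2)^2)=O(k)$. Let $s=\lceil\log_2|C|\rceil\le i$.
The probability that some $g_r$ with $r>s$ has a zero in $C$ is at most
$\sum_{r>s}2^s2^{-r-2}\le1/4$. Put $x=|C|\,2^{-s-2}\in(1/8,1/4]$. By
Lemma~\ref{lem:hash}, $g_s$ has exactly one zero in $C$ with probability at least
\[
\sum_{u\in C}\Big(\Pr[g_s(u)=0]-\sum_{v\in C\setminus\{u\}}\Pr[g_s(u)=g_s(v)=0]\Big)
\ge x-2x^2\ge\frac3{32}.
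\]
So with probability at least $\frac34\cdot\frac3{32}>\frac1{16}$, no $g_r$ with
$r>s$ has a zero in $C$ and $g_s$ has exactly one. Suppose that this happens. No
path leaves $C$, so the iterations $r>s$ remove no state of $C$ from $X$. Iteration
$s$ then selects one leader in $C$. It removes all of $C$ from $X$, because
$\diam(C)<2^s$.
\end{proof}

\noindent{\bf Comparing leaders by arrival times.}
Given $R\subseteq V$, call a state $v$ \emph{ambiguous} if $\Fwd(\{v\},3k+1)$
contains two distinct leaders. The procedure $\Filter(R,Z,i)$ tries to remove the
ambiguous states from a set $Z\subseteq V$. It draws $g:=\Hash(i+2)$, with values
below $4k$, and runs two backward searches from $R$. In the first all leaders start
at once. In the second, leader $u$ starts at time $g(u)$. On $N=\Bwd(R,k)$ the two
arrival times and their difference are
\[
a(v)=d(v,R),\qquad a'(v)=\min_{u\in R}\big(g(u)+d(v,u)\big),\qquad
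\lambda(v)=a'(v)-a(v).
\]
If $v$ can reach only one leader $u$, then $\lambda(v)=g(u)$. A state $v\in V$ is
\emph{bad} if one of the following holds:
\begin{itemize}
\item $v\notin N$;
\item $v\in R$ and $\lambda(v)\ne g(v)$;
\item $v\in N$ and $v$ has a successor $v'\in N$ with $\lambda(v')\neq\lambda(v)$.
\end{itemize}
The procedure returns $Z\setminus\Bwd(A,3k+1)$, where $A$ is the set of bad states.

\begin{lemma}\label{lem:filter}
$\Filter(R,Z,i)$ takes $O(k)$ steps and has the following properties.
\begin{enumerate}
\item It removes no state of a bottom scc $C$ with $|C|\le k$ and $|R\cap C|=1$.
\item It keeps a given ambiguous state with probability at most $1/(2k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $N$ we have $a\le k$ and $a\le a'<a+4k\le5k$. Lemma~\ref{lem:bits}(1), applied
to the sets $\Bwd(R,t)$ for $t\le k$, gives $a$. The sets
$X_t=\{v\in V:\min_{u\in R}(g(u)+d(v,u))\le t\}$ satisfy $X_{-1}=\emptyset$ and
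\[
X_t=X_{t-1}\cup\big(\Pre(X_{t-1})\cap V\big)\cup\big(R\cap g^{-1}(t)\big).
\]
By Lemma~\ref{lem:bits}(2) we can produce $X_0,\dots,X_{5k}$ in $O(k)$ steps, and
Lemma~\ref{lem:bits}(1) then gives $a'$. Subtraction gives the $i+2$ sets
$\Lambda_j\subseteq N$ that store $\lambda$. The bad states of the third kind form
the set
\[
\bigcup_j\Big(\big(\Lambda_j\cap\Pre(N\setminus\Lambda_j)\big)\cup
\big((N\setminus\Lambda_j)\cap\Pre(\Lambda_j)\big)\Big).
\]
So $A$ is found in $O(i+1)$ more steps. Drawing $g$ and the last search take $O(k)$
steps.

(1) Let $R\cap C=\{u\}$. Every $v\in C$ is within distance $k$ of $u$ and reaches no
other leader. Hence $C\subseteq N$ and $\lambda$ equals $g(u)$ on $C$. So no state of
$C$ is bad, and no bad state is reachable from $C$.

(2) Fix distinct leaders $u,u'\in\Fwd(\{v\},3k+1)$, and suppose that $v$ is kept.
Then a shortest path from $v$ to $u$ has no bad state. So the path lies in $N$, the
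function $\lambda$ is constant on it, and $\lambda(v)=\lambda(u)=g(u)$. In the same
way $\lambda(v)=g(u')$. Thus $g(u)=g(u')$, which has probability at most
$2/(4k)$.
\end{proof}

\noindent{\bf The search procedure.}
Algorithm~\ref{alg:search} combines these procedures. It receives a set
$Y\subseteq V$ of candidates. The global variable $U$ is the union of the scc's
reported so far in the phase. We call an iteration of the loop \emph{wasted} if it
reaches line~2.5 and the test there fails.

\begin{algorithm}[ht]
\caption{$\Search(Y,i)$, with $k=2^i$}\label{alg:search}
\begin{tabbing}
aa\=aaa\=aaaaa\=aaa\=\kill
\>1. $R:=\Isolate(i)$; $Z:=Y$\\
\>2. {\bf loop}\\
\>\>2.1. {\bf repeat} three times: $Z:=\Filter(R,Z,i)$\\
\>\>2.2. $Q:=\Extract(R\cap\Fwd(Z,k),\,k)\setminus U$\\
\>\>2.3. {\bf if} $Q=\emptyset$ {\bf then return}\\
\>\>2.4. $\{u\}:=\Pick(Q)$; $C:=\Fwd(\{u\},k)$\\
\>\>2.5. {\bf if} $\Post(C)\cap V\subseteq C$ and $C\subseteq\Bwd(\{u\},k)$ {\bf then} report $C$ and set $U:=U\cup C$
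\end{tabbing}
\end{algorithm}

\begin{lemma}\label{lem:search}
The procedure $\Search(Y,i)$ has the following properties.
\begin{enumerate}
\item Every set that it reports is a bottom scc not reported before.
\item It takes $O\big(k(1+c+w)\big)$ steps, where $c$ is the number of reports and
$w$ is the number of wasted iterations. Moreover $\Ex[w]\le|Y|/k^3$.
\item If a bottom scc $C$ meets $Y$ and $|C|\le k$, then with probability at least
$1/16$ we have $C\subseteq U$ on return.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The test in line~2.5 certifies that $C$ is a bottom scc. It is new because
$u\notin U$.

(2) Line~1 and each iteration take $O(k)$ steps. Every iteration except the last
either reports or is wasted. Suppose that $Z$ has no ambiguous state after
line~2.1, and let $R'=R\cap\Fwd(Z,k)$. If $u,u'\in R'$ and $d(u,u')\le2k+1$, choose
$v\in Z$ with $d(v,u)\le k$. Both leaders lie in $\Fwd(\{v\},3k+1)$, so $u=u'$.
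Thus $R'$ is $k$-separated, and by Lemma~\ref{lem:extract}(2) the iteration is not
wasted.

Hence iteration $t$ can be wasted only if an ambiguous state of $Y$ has survived
$3t$ calls of \Filter. Once $R$ is fixed, so is the set of ambiguous states, and
the calls use independent hash functions. By Lemma~\ref{lem:filter}(2),
\[
\Ex[w]\le\sum_{t\ge1}|Y|\,(2k)^{-3t}\le|Y|/k^3.
\]
In particular the loop ends with probability~1.

(3) With probability at least $1/16$ we have $R\cap C=\{u\}$ for some $u$. In that
case the states of $C\cap Y$ stay in $Z$ by Lemma~\ref{lem:filter}(1), so
$u\in R\cap\Fwd(Z,k)$ in every iteration. By Lemma~\ref{lem:extract}(1), which needs
no separation, $u\in Q$ for as long as $u\notin U$. So the loop does not end before
$C$ is reported.
\end{proof}

\subsection{The linear algorithm}

The finder \Lin\ (Algorithm~\ref{alg:lin}) keeps sets $J_0,\dots,J_h$. A state enters
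$J_0$ when it loses an outgoing edge. The states of $J_i$ wait to be examined at
scale $2^i$, and move to $J_{i+1}$ when that scale is run. A phase runs the scales in
increasing order until something is reported. If all of them fail, it calls \Det.
We refer to lines~2.1--2.3 as a \emph{round of level~$i$}.

\begin{algorithm}[ht]
\caption{\Lin}\label{alg:lin}
\begin{tabbing}
aa\=aaa\=aaaaa\=aaa\=\kill
{\bf Initialization}\\
\>Compute the identifiers and set up Lemmas~\ref{lem:hash} and~\ref{lem:count}\\
\>$J_0:=S$; $J_1:=\dots:=J_h:=\emptyset$\\[1ex]
{\bf One phase}\\
\>1. $U:=\emptyset$\\
\>2. {\bf for} $i=0,\dots,h-1$ {\bf do}\\
\>\>2.1. $Y:=J_i\cap V\cap\Low_{i+1}$\\
\>\>2.2. $J_{i+1}:=J_{i+1}\cup J_i$; $J_i:=\emptyset$\\
\>\>2.3. {\bf repeat} 24 times: $\Search(Y,i)$\\
\>\>2.4. {\bf if} $U\ne\emptyset$ {\bf then return}\\
\>3. Run one phase of \Det\\[1ex]
{\bf When $D$ is deleted}\\
\>$J_0:=J_0\cup\Pre(D)$; update the structure of Lemma~\ref{lem:count}
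\end{tabbing}
\end{algorithm}

\noindent{\bf Correctness and symbolic steps analysis.}
By Lemmas~\ref{lem:search}(1) and~\ref{lem:det}, \Lin\ is a finder, whatever its
random choices. It stores $O(\log n)$ sets. We bound the wasted iterations first and
the remaining work afterwards.

\begin{lemma}\label{lem:waste}
Over a whole peeling, the wasted iterations take $O(n)$ steps in expectation.
\end{lemma}
\begin{proof}
Fix a level $i$, put $k=2^i$, and fix a state $v$. Just after a round of level $i$,
the sets $J_0,\dots,J_i$ are all empty, because the phase has run the levels
$0,\dots,i$ in order. The state $v$ can return to one of these sets only through the
deletion of one of its successors. So $\deg(v)$ decreases strictly between any two
rounds of level $i$ in which $v\in Y$. Also $v\in Y$ implies $\deg(v)<6k$, by
Lemma~\ref{lem:count}. Hence $v\in Y$ in at most $6k$ rounds of level $i$.

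The sizes $|Y|$ in these rounds therefore sum to at most $6kn$. By
Lemma~\ref{lem:search}(2), the expected cost of the wasted iterations of level $i$
is $O(k)\cdot24\cdot6kn/k^3=O(n/2^i)$. The sum over $i$ is $O(n)$.
\end{proof}

The \emph{level of a phase} is the value of $i$ at which it returns, or $h$ if it
reaches line~3. For a reported scc $C$, let $\sigma(C)$ be the level of the phase that
reports it.

\begin{lemma}\label{lem:level}
$\Ex\big[\sum_C2^{\sigma(C)}\big]\le4n$, where $C$ ranges over the reported scc's.
\end{lemma}
\begin{proof}
Say that a set $C$ is \emph{born} at the start of the first phase in which it is a
bottom scc. By the rule for deletions, it remains one until it is reported. So the
sets that are born are exactly those that are reported, and they are pairwise
disjoint.

Fix $C\subseteq S$ and condition on a history that ends with its birth. At that moment
$J_0$ contains a state $v\in C$. This is clear in the first phase. In a later phase,
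$C$ was strongly connected but not bottom in the preceding one, so it has an edge into
the set just deleted.

Every phase starts at level~0. So the first round of level $i+1$ after the birth comes
later than the first round of level $i$ after the birth. By induction and line~2.2,
$v\in J_i$ at the start of the first round of level $i$ after the birth.

Let $s=\lceil\log_2|C|\rceil$ and $s\le i<h$, and suppose that this round starts while
$C$ is still unreported. Then $v\in V$ and $\deg(v)\le|C|\le2^i$, so $v\in Y$. By
Lemma~\ref{lem:search}(3), conditioned on everything before it, the round fails to
report $C$ with probability at most $(15/16)^{24}<1/4$.

If $\sigma(C)>i$, then the first rounds of levels $s,\dots,i$ after the birth all take
place and all fail to report $C$. Hence $\Pr[\sigma(C)>i]\le4^{-(i-s+1)}$ for
$s\le i<h$. Since $\sigma(C)\le h$,
\[
\Ex\big[2^{\sigma(C)}\big]\le2^s+\sum_{i\ge s}2^{i+1}4^{-(i-s+1)}=2^{s+1}\le4|C|.
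\]
Removing the conditioning and summing over all $C\subseteq S$, we get
\[
\Ex\Big[\sum_{C\text{ reported}}2^{\sigma(C)}\Big]
\le4\sum_{C\subseteq S}|C|\cdot\Pr[C\text{ is born}]\le4n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lin}
In every peeling, \Lin\ takes $O(n)$ steps in expectation.
\end{lemma}
\begin{proof}
There are at most $n$ phases, so the initialization and the updates after deletions
take $O(n)$ steps in total. Wasted iterations are covered by Lemma~\ref{lem:waste}.
Consider the other steps of a phase of level $i$ that reports $c\ge1$ scc's. If $i<h$,
then by Lemma~\ref{lem:search}(2) their number is
$\sum_{j\le i}O(2^j)+O(c\,2^i)=O(c\,2^i)$. If $i=h$, then the rounds take $O(2^h)$ such
steps, and line~3 takes $O(n\log n)$ steps by Lemma~\ref{lem:det}. This is $O(2^h)$,
since $2^h\ge n^2$. The total over all phases is $O\big(\sum_C2^{\sigma(C)}\big)$, and
Lemma~\ref{lem:level} applies.
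\end{proof}

Together with Lemma~\ref{lem:reduce}, this proves the main result.

\begin{theorem}\label{thm:main}
The almost-sure winning set of a B\"uchi objective, and the MEC decomposition, of an
MDP with $n$ states can be computed by a randomized symbolic algorithm that is always
correct, stores $O(\log n)$ sets, and takes $O(n)$ symbolic steps in expectation on
every input.
\end{theorem}

\noindent{\bf Optimality.}
Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer~\cite[Section~3]{CDHL} proved that
every deterministic or bounded-error randomized symbolic algorithm needs $\Omega(n)$
operations $\Pre$ and $\Post$ to solve B\"uchi objectives on graphs with $n$ vertices,
and also to compute their scc's. This holds with any number of stored sets. In their
reductions from communication complexity both parties know every set, so $\Pick$ is
free. A graph is an MDP without random states, and after a self-loop is added at every
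state its MECs are its scc's. Finally, an algorithm that never errs becomes a
bounded-error algorithm if it is stopped after three times its expected number of
steps. This gives the following corollary.

\begin{corollary}
For algorithms that never err, the optimal worst-case expected number of symbolic steps
is $\Theta(n)$, both for almost-sure B\"uchi objectives and for MEC decomposition.
\end{corollary}

\begin{remark}
Both algorithms keep the feature of the win-lose algorithm of~\cite{CHJS} that winning
and losing states are identified during the run. They also solve almost-sure
reachability of $T$ within the same bounds. In the proof of Lemma~\ref{lem:reduce},
start with $W_1=T$, apply the rules for unassigned states, and peel the remaining graph.
\end{remark}

\section{Conclusion}
Almost-sure B\"uchi objectives and MEC decomposition can be solved with $O(\log n)$ sets
in $O(n\log n)$ symbolic steps deterministically, and in the optimal $O(n)$ steps in
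expectation. It remains open whether a deterministic algorithm with $O(\log n)$ sets can
achieve $O(n)$ steps. Our bounds count operations and sets, as is standard for symbolic
algorithms. They say nothing about the sizes of the BDDs that represent the sets, and we
have not evaluated the algorithms experimentally.

\appendix
\section{Technical Details of the Linear Algorithm}

\subsection{Hash functions: proof of Lemma~\ref{lem:hash}}

\noindent{\bf Preprocessing.}
Let $L=8(\ell+2)$. We need vectors $z_1,\dots,z_L\in\mathbb F_2^\ell$ such that, for
every nonzero $y\in\mathbb F_2^\ell$, the fraction of indices $p$ with
$\langle z_p,y\rangle=1$ lies in $[1/4,3/4]$. By Hoeffding's inequality and a union
bound, independent uniform vectors fail with probability at most
$2^\ell\cdot2e^{-L/8}<1/2$. So suitable vectors can be found by drawing and checking,
which involves no symbolic step. We store the sets
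$K_p=\{v:\langle z_p,\id(v)\rangle=1\}$. Each is a symmetric difference of some of the
sets $B_j$, so this takes $O(\log^2n)$ steps.

\smallskip\noindent{\bf Drawing a function.}
The $w$ bits of $g$ are drawn independently. For one bit, take the symmetric difference
of $w$ sets $K_p$, with independent uniform indices $p$, and complement it with
probability $1/2$. Call the result $H$. This takes $O(w)$ steps per bit, and each state
lies in $H$ with probability exactly $1/2$.

For $u\ne v$ let
\[
\beta=\frac1L\sum_{p=1}^L(-1)^{\langle z_p,\,\id(u)\oplus\id(v)\rangle},
\]
so that $|\beta|\le1/2$. The probability that $H$ contains both or neither of $u,v$ is
$(1+\beta^w)/2\le(1+2^{-w})/2$. Because of the random complement, ``both'' and
``neither'' are equally likely. Taking $w$-th powers and using
$(1+2^{-w})^w\le e^{1/2}<2$ gives the two stated bounds. \qed

\subsection{Out-degrees: proof of Lemma~\ref{lem:count}}

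We store $\deg(v)=\sum_{j=0}^hc_j(v)2^j$ with digits $c_j(v)\in\{0,1,2,3\}$, using two
sets per digit. Each of the following operations acts on all states at once, preserves
the represented number, and takes $O(1)$ steps.
\begin{itemize}
\item $\mathit{Carry}(j)$: where $c_j\ge2$, subtract 2 from $c_j$ and add 1 to $c_{j+1}$.
\item $\mathit{Borrow}(j)$: where $c_j\le1$ and $c_{j+1}\ge1$, add 2 to $c_j$ and subtract
1 from $c_{j+1}$.
\end{itemize}
For $t\ge1$, let $2^{\nu(t)}$ be the largest power of two dividing $t$. Then
$\sum_{t\le n}\nu(t)\le n$, and $\nu(t)<h$ for $t\le n$.

\smallskip\noindent{\bf Initialization.}
Start with zero digits and pick all states $x_1,\dots,x_n$ in turn. At time $t$, add 1 to
$c_0$ on $\Pre(\{x_t\})$ and run $\mathit{Carry}(0),\dots,\mathit{Carry}(\nu(t)-1)$. Digit
$j$ increases only at times divisible by $2^j$, and by at most~1. Every second such time is
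followed by $\mathit{Carry}(j)$, which leaves it at most~1. So no digit exceeds~3. This part
takes $O(n)$ steps.

Next, repeat the sweep $\mathit{Borrow}(0),\dots,\mathit{Borrow}(h-1)$ until nothing changes.
Each change at a state raises its digit sum, which is at most $3(h+1)$. A state that is
unchanged by one sweep is unchanged by all later ones. So this part takes $O(h^2)$ steps.
Afterwards $c_j\le1$ implies $c_{j+1}=0$, and hence that all digits above $j$ are zero.

\smallskip\noindent{\bf Deletions.}
The states of each deleted set are picked and processed one at a time. For the $t$-th deleted
state $x$, subtract 1 from $c_0$ on $\Pre(\{x\})$ and run
$\mathit{Borrow}(0),\dots,\mathit{Borrow}(\nu(t)-1)$. All deletions together take $O(n)$ steps.
Let $t_j$ denote bit $j$ of $t$. We claim that after $t$ deletions, at every state and for
every $j$,
\begin{equation}\label{eq:inv}
c_j\ge2-t_j\quad\text{or all digits above $j$ are zero.}
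\end{equation}
This holds for $t=0$. It also implies
\begin{equation}\label{eq:zero}
\text{if $c_j=0$, then all digits above $j$ are zero.}
\end{equation}
Assume the claim for $t-1$, and let $\nu=\nu(t)$. By~\eqref{eq:zero}, $c_0\ge1$ wherever the
degree is positive, so the subtraction is valid. We check~\eqref{eq:inv} in three cases.
\begin{itemize}
\item Let $j<\nu$. When $\mathit{Borrow}(j)$ is run, the digits above $j$ still have their old
values. If they are all zero, they remain zero. Otherwise $c_{j+1}\ge1$ by~\eqref{eq:zero}. Then
$c_j\ge2$ after $\mathit{Borrow}(j)$, and the later operations for this deletion do not change
$c_j$.
\item Let $j=\nu$. Bit $j$ of the counter changes from 0 to 1. The digit $c_j$ drops by at
most~1, and the higher digits do not change.
\item Let $j>\nu$. Neither bit $j$ of the counter nor any digit from $j$ upwards changes.
\end{itemize}
This proves the claim.

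\smallskip\noindent{\bf Queries.}
Put $\Low_j=\{v:c_j(v)=0\}$. If $\deg(v)<2^j$, then $c_j(v)=0$. Conversely, if $c_j(v)=0$,
then~\eqref{eq:zero} gives $\deg(v)\le3(2^j-1)<3\cdot2^j$. \qed

\end{document}
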